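\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}

\title{Nilpotent Commuting Varieties of Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\g=\fk\oplus\p$ be the decomposition of a semisimple Lie algebra under an involution, over an algebraically closed field of characteristic zero.
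We prove that the variety of pairs of commuting nilpotent elements of $\p$ is equidimensional of dimension $\dim\p$, with one irreducible component for each orbit of $\p$-distinguished elements.
This was conjectured by Bulois, whose results left open the types AI, AII, BDI, CI and EI.
We then extend the theorem to every odd, very good characteristic.
\end{abstract}

\section{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field $k$, let $\g=\Lie(G)$, and let $\theta$ be an involution of $G$.
We assume that the characteristic is zero, or is odd and very good for $G$.
(A good prime is {\it very good} if it does not divide $n$ for any simple factor of type $A_{n-1}$.)
Write $\fk$ and $\p$ for the $(+1)$- and $(-1)$-eigenspaces of $\theta$ on $\g$, write $K$ for the identity component of $G^\theta$, and let $\NN$ be the set of nilpotent elements of $\p$.
The {\it nilpotent commuting variety} of the symmetric pair $(\g,\fk)$ is
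$$\CC=\{(x,y)\in\NN\times\NN\,:\,[x,y]=0\}.$$
An element $e\in\NN$ is {\it $\p$-distinguished} if its centralizer $\p^e$ in $\p$ is contained in $\NN$.

If $\theta$ exchanges the two factors of $\g=\mathfrak h\oplus\mathfrak h$, then $\CC$ is the usual nilpotent commuting variety of $\mathfrak h$.
For $\mathfrak h=\mathfrak{sl}(n)$, Baranovsky \cite{bar} related it to the punctual Hilbert scheme of the plane and showed that it is irreducible.
He conjectured that for any $\mathfrak h$ it is equidimensional, with components indexed by the distinguished nilpotent orbits.
This was proved by Premet \cite{prem}.
Equidimensionality can fail for closely related varieties.
It fails for the variety of all commuting pairs in $\p$ in many cases \cite{py,bul2}.
Levy \cite{levy} showed that it holds for commuting pairs of matrices with zero $p$-th power in characteristic $p=2$, but not in characteristic $7$.

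Bulois \cite{bul} conjectured that, in characteristic zero, Premet's theorem extends to all semisimple symmetric pairs.
In Cartan's notation, he proved this for the types AIII, CII and DIII, and for all exceptional types other than EI.
For the four series AI, AII, BDI and CI he settled some cases of small rank.
To the best of our knowledge the conjecture has remained open since then.
The components of maximal dimension are easy to list, and the difficulty is to rule out smaller ones.
(For dimensions and components of maximal dimension in the case of longer tuples, see \cite{pat}.)
We prove the conjecture in the five remaining types, and we remove the restriction to characteristic zero.

\begin{theo}
The variety $\CC$ is equidimensional of dimension $\dim\p$.
Its irreducible components are the sets $\overline{K\cdot(e,\p^e)}$, where $e$ runs over representatives of the $K$-orbits of $\p$-distinguished elements.
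\end{theo}

The set $K\cdot(e,\p^e)$ is the conormal bundle of $K\cdot e$ in $\p$.
So the theorem says in particular that $\CC$ is a Lagrangian subvariety of $T^*\p$.

Our strategy is taken from \cite{levy}, and has two steps.
The first, which goes back to \cite{prem}, uses the action of $\GL(2)$ on commuting pairs to restrict the possible components.
The second discards the unwanted candidates by passing to a smaller instance of the same problem.
For symmetric pairs the first step was carried out in \cite{bul}, and we recall it in Lemmas \ref{cpts} and \ref{odd}.
For the second we use a lower bound on the local dimension of $\CC$, which compares $\CC$ with the corresponding variety for the Levi factor of a $\theta$-stable parabolic subalgebra (Lemma \ref{bound}).
This bound, and its application to a common kernel in types CI and BDI, are modelled on Lusztig's treatment of the nilpotent variety of a quiver \cite[\S 12]{lus}.
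In types AI and AII we use the Hilbert scheme instead, following \cite{bar}.
The five types are treated in Section 3, and positive characteristic in Section 4.
The proof depends on the classification of involutions, and we quote \cite{prem} and \cite{bul} for the cases settled there.

{\it Notation.}
A dot denotes the adjoint action, or the diagonal action on pairs, and a bar denotes Zariski closure.
If $\mathfrak a$ is a subspace of $\g$, then $\mathfrak a^e$ is the centralizer of $e$ in $\mathfrak a$.
Once an $\mathfrak{sl}(2)$-triple $(e,h,f)$ is fixed, $\mathfrak a_i$ is the set of elements of $\mathfrak a$ of weight $i$ for $\ad h$, and $\mathfrak a_{>0}=\sum_{i>0}\mathfrak a_i$.
The component of weight $i$ of an element $y$ is written $y_i$.

\section{Centralizers}

In this section and the next, $k$ has characteristic zero.
For the sake of induction we allow $G$ to be reductive.
Fix a non-degenerate symmetric bilinear form $\kappa$ on $\g$ which is invariant under $G$ and $\theta$.
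We use the following results of Kostant and Rallis \cite{kr}.
The variety $\NN$ is equidimensional, its codimension in $\p$ is the rank of the pair, and it consists of finitely many $K$-orbits.
Each $e\in\NN$ satisfies $\dim K\cdot e=\frac12\dim G\cdot e$, and lies in an $\mathfrak{sl}(2)$-triple $(e,h,f)$ with $h\in\fk$ and $f\in\p$.
(We take $h=f=0$ if $e=0$.)
We always choose the triple in this way.

It follows that $\CC$ is a finite union of irreducible sets $\overline{K\cdot(e,V)}$, where $e\in\NN$ and $V$ is an irreducible component of $\p^e\cap\NN$.
Since $[\fk,e]$ is the orthogonal complement of $\p^e$ in $\p$,
\begin{equation}\label{dim}
\dim\overline{K\cdot(e,V)}=\dim K\cdot e+\dim V=\dim\p-(\dim\p^e-\dim V).
\end{equation}
Thus $\dim\CC\leq\dim\p$, and the components of dimension $\dim\p$ are the sets $\overline{K\cdot(e,\p^e)}$ with $e$ $\p$-distinguished.
Projection to the first coordinate shows that different orbits give different components.

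Call $(\g,\fk)$ {\it pure} if every component of $\CC$ has dimension $\dim\p$.
We have to show that semisimple pairs are pure.
A pair with $\p=0$ is pure, and so is a product of pure pairs.

The next lemma is due to Bulois \cite{bul}.
Its proof follows \cite[Prop.~2.1]{prem} and \cite[Lemma 2.1]{levy}.

\begin{lemma}\label{cpts}
Every irreducible component of $\CC$ has the form $X(e)=\overline{K\cdot(e,\p^e_{>0})}$, where $e\in\NN$ has the following properties.

(a) $\p^e_0$ consists of semisimple elements, and $\p^e\cap\NN=\p^e_{>0}$.

(b) $e+\p^e_{>0}\subseteq\overline{K\cdot e}$.

\noindent
Moreover $\dim X(e)=\dim\p-\delta(e)$, where $\delta(e)=\dim\p^e_0$.
\end{lemma}

\begin{proof}
Let $X=\overline{K\cdot(e,V)}$ be a component.
We have $\p^e=\p^e_0\oplus\p^e_{>0}$, and $y\in\p^e$ is nilpotent if and only if $y_0$ is.
So $V=V_0+\p^e_{>0}$ for some component $V_0$ of the cone $\p^e_0\cap\NN$.

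The group $\GL(2)$ acts on $\CC$ by taking linear combinations of the two coordinates.
It is connected, so it preserves $X$.
Hence $(e+ty,y)\in X$, and so $e+ty\in\overline{K\cdot e}$, for all $y\in V$ and $t\in k$.
This gives (b), and shows that $V$ lies in the tangent space $[\fk,e]$.
But $\g^e\cap[\g,e]=\g^e_{>0}$, so $V_0=\{0\}$.
Every component of a cone contains $0$, and therefore $\p^e_0\cap\NN=\{0\}$.
As $\p^e_0$ contains the semisimple and nilpotent parts of its elements, (a) follows.
The dimension is given by (\ref{dim}).
\end{proof}

From now on, ``$X(e)$ is a component'' includes the assertion that $e$ satisfies (a) and (b).
All components of $\CC$ are $K$-stable.
So for $y$ in a dense open subset of $\p^e_{>0}$, the pair $(e,y)$ lies in no component other than $X(e)$.
A {\it general} element of $\p^e_{>0}$ will always be assumed to have this property.

Condition (b) also has a consequence at second order; compare \cite{pan} and \cite{bul}.

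\begin{lemma}\label{odd}
If $X(e)$ is a component and $\g^e_0\subseteq\p$, then $\g^e_1=0$.
\end{lemma}

\begin{proof}
Let $E=\{u\in\g_{-1}:[e,[e,u]]=0\}$.
Then $\ad e$ maps $E$ isomorphically onto $\g^e_1$, and $\omega(u,u')=\kappa(e,[u,u'])$ is a symplectic form on $E$.
The subspaces $E\cap\fk$ and $E\cap\p$ are complementary and isotropic, so $\omega$ puts them in perfect duality.

Let $c\in\p^e_0$ and $u\in E\cap\fk$.
By Lemma \ref{cpts}(b), the curve
$$\exp(t\ad u)(e+t[e,u])=e+\tfrac12t^2[u,[e,u]]+O(t^3)$$
lies in $\overline{K\cdot e}$.
Hence $[u,[e,u]]\in[\fk,e]$, and so $\omega(u,[c,u])=\kappa(c,[u,[e,u]])=0$.
The bilinear form $\omega(u,[c,u'])$ is symmetric, so it vanishes on $E\cap\fk$.
Since $\ad c$ maps each of $E\cap\fk$ and $E\cap\p$ into the other, we get $[c,E\cap\fk]=0$ and then $(\ad c)^2E=0$.
As $c$ is semisimple, $[c,E]=0$.

Thus $\g^e_1$ lies in the centralizer $\fl$ of $\g^e_0$.
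Now $\g^e_0=\p^e_0$ is a toral subalgebra, so $\fl$ is a Levi subalgebra in which $e$ is distinguished.
Distinguished elements are even \cite[\S 5.7]{car}, so $\fl_1=0$.
\end{proof}

Let $\lambda$ be a cocharacter of $K$.
Write $\fl$ for its zero weight space in $\g$, and $\n$ for the sum of its positive weight spaces.
Then $\q=\fl\oplus\n$ is a $\theta$-stable parabolic subalgebra.
Its stabilizer $Q$ in $K$ is a parabolic subgroup with Lie algebra $\q\cap\fk$.
For $(x,y)\in\CC$, let $\FF(x,y)\subseteq K/Q$ be the variety of $K$-conjugates of $\q$ which contain $x$ and $y$.
The following bound is our main tool.

\begin{lemma}\label{bound}
Suppose that $(\fl,\fl\cap\fk)$ is pure, and let $(x,y)\in\CC$ with $x,y\in\q$.
Then $(x,y)$ lies in a component of $\CC$ of dimension at least $\dim\p-\dim\FF(x,y)$.
\end{lemma}

\begin{proof}
Let $\CC_{\fl}$ be the nilpotent commuting variety of $(\fl,\fl\cap\fk)$.
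The subset $\CC_{\fl}\times(\n\cap\p)^2$ of $\q\times\q$ is equidimensional, of dimension
$$\dim(\fl\cap\p)+2\dim(\n\cap\p)=\dim\p.$$
On this subset the commutator takes values in $\n\cap\fk$.
An element of $\q$ is nilpotent if and only if its component in $\fl$ is nilpotent, so the zero set of the commutator is $Y=\CC\cap(\q\times\q)$.
By Krull's theorem, every component of $Y$ has dimension at least $\dim\p-\dim(\n\cap\fk)$.

Since $\dim K/Q=\dim(\n\cap\fk)$, every component of $K\times_QY$ has dimension at least $\dim\p$.
The fibre of the action map $K\times_QY\rightarrow\CC$ over $(x,y)$ is $\FF(x,y)$, which is non-empty.
Take a component of $K\times_QY$ which meets this fibre.
Its image is irreducible, contains $(x,y)$, and has dimension at least $\dim\p-\dim\FF(x,y)$.
\end{proof}

\section{Equidimensionality}

We begin with the types CI and BDI.
In both cases $\g$ acts on a space $M=M_0\oplus M_1$ with a non-degenerate form.
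In type CI, $\g=\mathfrak{sp}(M)$ and the two summands are Lagrangian.
In type BDI, $\g=\mathfrak{so}(M)$ and they are orthogonal to each other.
The elements of $\fk$ preserve the summands, and those of $\p$ map each summand into the other.
Given $(x,y)\in\CC$, put
$$S_i=M_i\cap\ker x\cap\ker y,\qquad S=S_0\oplus S_1=\ker x\cap\ker y.$$
Every non-zero subspace of $M$ which is stable under $x$ and $y$ meets $S$ non-trivially.

Let $I$ be a totally isotropic subspace of $S_i$.
Choose a totally isotropic subspace $I'$, lying in $M_0$ or in $M_1$, which is in perfect duality with $I$.
Let $\lambda$ act with weights $1$, $-1$ and $0$ on $I$, $I'$ and $(I\oplus I')^\perp$.
Then $\lambda$ is a cocharacter of $K$, and $\q$ is the stabilizer of $I$.
The Levi factor $\fl$ is the product of $\mathfrak{gl}(I)\subseteq\fk$ and the algebra of the same type as $\g$ attached to $I^\perp/I$.
A $K$-conjugate of $I$ lies in $M_i$, so it is stable under $x$ and $y$ only if it lies in $S_i$.
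If $I$ contains all the isotropic vectors of $S_i$, then $\FF(x,y)$ is therefore a point.
Lemma \ref{bound} gives the following criterion.

\begin{itemize}
\item[$(*)$]
If the isotropic vectors of $S_i$ form a totally isotropic subspace $I$, and the pair attached to $I^\perp/I$ is pure, then $(x,y)$ lies in a component of dimension $\dim\p$.
\end{itemize}

\begin{lemma}\label{CI}
Pairs of type CI are pure.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, starting from $M=0$.
If $M\neq0$ and $(x,y)\in\CC$, then some $S_i$ is non-zero.
It is totally isotropic, so $(*)$ applies with $I=S_i$.
\end{proof}

\begin{lemma}\label{BDI}
Let $(\g,\fk)$ be of type BDI, with $a=\dim M_0$ and $b=\dim M_1$.
If $(a,b)\neq(1,1)$, then $(\g,\fk)$ is pure.
\end{lemma}

\begin{proof}
Identify $\g$ with $\bigwedge^2M$, so that $\p=M_0\wedge M_1$ has dimension $ab$.
The case $ab=0$ is trivial.
Suppose that $b=1$ and $a\geq2$.
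Then $\p\cong M_0$, two elements commute if and only if they are linearly dependent, and $\NN$ is the cone of isotropic vectors.
So $\CC=\{(su,tu):u\in\NN,\ s,t\in k\}$ is equidimensional of dimension $a$.
By symmetry we may now assume that $a,b\geq2$, and we use induction on $a+b$.

Let $X(e)$ be a component, and put $N_i=M_i\cap\ker e$.
Let $A_i$ be the zero weight space of $h$ in $N_i$.
The sum of the positive weight spaces in $N_i$ is $N_i\cap\im e$, and this is the radical of the form on $N_i$.
Hence $A_i$ is non-degenerate, and the form on $N_i$ has rank $\dim A_i$.
Choose a general $y\in\p^e_{>0}$ for which the two maps $y:N_0\rightarrow N_1$ and $y:N_1\rightarrow N_0$ have the largest possible ranks.
Their kernels are the spaces $S_0$ and $S_1$ attached to $(e,y)$.

Suppose first that the form has rank at most one on both $S_0$ and $S_1$.
Then the isotropic vectors of $S_i$ make up its radical $I_i$.
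If $I_0=I_1=0$, then $S^\perp$ is stable under $e$ and $y$ and meets $S$ trivially.
This would give $M=S$ and $a,b\leq1$.
So some $I_i$ is non-zero.
One summand of $I_i^\perp/I_i$ still has dimension at least $2$, so the induction hypothesis applies to it.
By $(*)$ we have $\dim X(e)=ab$.

Otherwise we may suppose that the form has rank at least two on $S_0$.
Then $\dim A_0\geq2$, so $A_0$ contains an isotropic vector $v\neq0$.
For $w\in A_1$, the element $v\wedge w$ is nilpotent and lies in $\p^e_0$.
Hence $A_1=0$ by Lemma \ref{cpts}(a), and all weights of $h$ on $N_1$ are positive.

We claim that $y(N_0)=N_1$.
If not, pick a non-isotropic vector $u\in S_0$.
Its component in $A_0$ is non-zero, so there is a linear map $\psi:M\rightarrow N_1$ which vanishes on $A_0^\perp$ and satisfies $\psi(u)\notin y(N_0)$.
We have $e\psi=\psi e=0$, and $\psi$ is a sum of vectors of positive weight.
Therefore $z=\psi-\psi^*$ lies in $\p^e_{>0}$, where $\psi^*$ is the adjoint of $\psi$.
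It agrees with $\psi$ on $M_0$.
Since $y(u)=0$ and $z(u)\notin y(N_0)$, the map $y+tz$ has larger rank on $N_0$ than $y$ for all but finitely many $t$.
This contradiction proves the claim.

The maps $e:M_0\rightarrow M_1$ and $e:M_1\rightarrow M_0$ are adjoint up to sign, so they have equal rank.
The claim now gives
$$\dim S_0=\dim N_0-\dim N_1=a-b.$$
Consider the variety of triples $(D,x',y')$, where $D$ is a non-isotropic line in $M_0$, $(x',y')\in\CC$, and $x'D=y'D=0$.
It is a homogeneous bundle over the $K$-orbit of all such lines, which has dimension $a-1$.
Its fibre is the nilpotent commuting variety for the dimensions $(a-1,b)$.
By induction it is therefore equidimensional of dimension $(a-1)(b+1)$.
The fibre over $(e,y)$ of its projection to $\CC$ is a non-empty open subset of ${\mathbb P}(S_0)$.
Hence
$$\dim X(e)\geq(a-1)(b+1)-(a-b-1)=ab.\qedhere$$
\end{proof}

In types AI and AII we have $\g=\mathfrak{sl}(M)$, where $M$ carries a non-degenerate form $(\ ,\ )$, symmetric in type AI and alternating in type AII.
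The space $\p$ consists of the self-adjoint operators of trace zero.
Put $d=1$ in type AI and $d=2$ in type AII, and write $\dim M=dn$.
We use Brian\c con's theorem \cite{bri}: the variety of ideals of colength $n$ in $R=k[s,t]$ which are supported at the origin is irreducible.

\begin{lemma}\label{A}
Pairs of types AI and AII are pure.
\end{lemma}

\begin{proof}
For any $e\in\NN$ there is an orthogonal decomposition
$$M=\bigoplus_iB_i\otimes k[s]/(s^i),$$
in which $e$ is multiplication by $s$ and $B_i$ has a non-degenerate form of the same kind as $M$.
The space $\p^e_0$ consists of the tuples of self-adjoint operators on the $B_i$ which have trace zero on $M$.
In particular, an element with exactly $d$ Jordan blocks, each of size $n$, has $\p^e_0=0$ and is $\p$-distinguished.

Let $X(e)$ be a component.
If $\dim B_i>d$, then $B_i$ admits a non-zero nilpotent self-adjoint operator.
So every non-zero $B_i$ has dimension $d$, by Lemma \ref{cpts}(a).
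List the non-zero summands of $M$ in order of decreasing $i$.
Let $\psi$ be a $k[s]$-linear endomorphism of $M$ which maps each summand onto the next, and the last one to zero.
Then $y=\psi+\psi^*$ lies in $\p^e_{>0}$.
Since $\psi^*$ maps shorter blocks to longer ones, its image lies in $eM$.
It follows that $\dim M/(eM+yM)=d$.
Hence, for general $y\in\p^e_{>0}$, this quotient has dimension at most $d$.
Fix such a $y$, and let $s,t$ act on $M$ as $e,y$.
By Nakayama's lemma, the $R$-module $M$ has generators $v_1,\ldots,v_d$.

Define $\phi\in R^*$ by $\phi(r)=(v_1,rv_d)$.
If $d=1$, then $(rv_1,r'v_1)=\phi(rr')$.
If $d=2$, then $(v,rv)=0$ for all $v\in M$ and $r\in R$, because $r$ is self-adjoint and the form is alternating.
In that case
$$(r_1v_1+r_2v_2,\;r_1'v_1+r_2'v_2)=\phi(r_1r_2'-r_2r_1').$$
The kernel of the surjection $R^d\rightarrow M$ is the radical of the form pulled back to $R^d$.
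In both cases this radical is $J^{\oplus d}$, where $J=\{r\in R:\phi(rR)=0\}$.
Thus $M\cong(R/J)^d$, with the form determined by $\phi$ as above.

Let $H$ be the variety of pairs $(J',\phi')$, where $J'$ is an ideal of colength $n$ supported at the origin, $\phi'\in(R/J')^*$, and the form $\phi'(rr')$ on $R/J'$ is non-degenerate.
It is an open subset of a vector bundle over Brian\c con's variety, so it is irreducible.
Let $H^\circ$ be the non-empty open subset on which $1,s,\ldots,s^{n-1}$ is a basis of $R/J'$.
Let $\widetilde H$ be the variety of points of $H$ together with an isometry $(R/J')^d\rightarrow M$.
The projection $\widetilde H\rightarrow H$ is a torsor for the isometry group of $M$, hence an open map.
So the inverse image of $H^\circ$ is dense in $\widetilde H$.

Transporting multiplication by $s$ and $t$ to $M$ gives a morphism $\widetilde H\rightarrow\CC$ whose image contains $(e,y)$.
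Over $H^\circ$ the first coordinate has $d$ Jordan blocks of size $n$, so it is $\p$-distinguished.
The whole image therefore lies in the union of the components of dimension $\dim\p$.
As $y$ is general, $X(e)$ is one of these components.
\end{proof}

It remains to treat type EI.
Here $\g$ is of type $E_6$, the involution is outer, $\fk=\mathfrak{sp}(8)$ has dimension $36$, $\dim\p=42$, and the rank of the pair is $6$.
We take the labels, weighted Dynkin diagrams and centralizers of nilpotent $G$-orbits from \cite[\S 13.1]{car}.
The next lemma uses only methods from \cite{bul}.

\begin{lemma}\label{EIlist}
In type EI, if $X(e)$ is a component with $\delta(e)>0$, then $e$ is of type $D_4(a_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cpts}(a), $\theta$ acts trivially on the derived algebra of $\g^e_0$.
Djokovi\'c's description of the centralizers in type EI \cite{djo} shows that this happens only when $\g^e_0$ is abelian.
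The orbits in $E_6$ for which $\g^e_0$ is abelian and non-zero are $D_4(a_1)$, $A_4+A_1$, $D_5(a_1)$ and $D_5$.
In the last three cases $\dim\g^e_0=1$, so $\g^e_0=\p^e_0$ and $\delta(e)=1$.

We have $\dim\g^e_1=\dim\g_1-\dim\g_3$.
This is $8-6$ for $A_4+A_1$ and $6-4$ for $D_5(a_1)$, so Lemma \ref{odd} excludes both.

Suppose that $e$ is of type $D_5$.
Then $\dim K\cdot e=34$, so $\dim\p^e=8$ and $\dim\p^e_{>0}=7$.
Each component of $\NN$ is the closure of a $K$-orbit of dimension $36$.
Such an orbit has finite stabilizers and is therefore affine, so its boundary has pure codimension one.
Hence $e\in\overline{K\cdot e'}$ for some $e'$ with $\dim K\cdot e'=35$.
Then $e'$ is subregular, of type $E_6(a_1)$, so it is distinguished in $\g$ and $\dim X(e')=42$.
The fibre over $e$ of the first projection $X(e')\rightarrow\overline{K\cdot e'}$ contains $(e,0)$, so it has dimension at least $7$.
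By Lemma \ref{cpts}(a) it lies in $(e,\p^e_{>0})$, and so it is equal to this set.
Thus $X(e)$ is properly contained in $X(e')$, a contradiction.
\end{proof}

\begin{lemma}\label{EI}
The pair of type EI is pure.
\end{lemma}

\begin{proof}
Suppose that $X(e)$ is a component with $\delta(e)>0$.
Then $e$ is of type $D_4(a_1)$, whose weighted Dynkin diagram has $2$ at the branch node and $0$ elsewhere.
So $\g_0=\mathfrak{sl}(U)\oplus\mathfrak{sl}(U')\oplus\mathfrak{sl}(L)\oplus kh$, where $\dim U=\dim U'=3$ and $\dim L=2$.
The positive weight spaces are the irreducible $\g_0$-modules
\begin{gather*}
\g_2=U\otimes U'\otimes L,\qquad\g_4={\textstyle\bigwedge^2U\otimes\bigwedge^2U'\otimes\bigwedge^2L},\\
\g_6={\textstyle\bigwedge^3U\otimes\bigwedge^3U'\otimes\bigwedge^2L\otimes L}.
\end{gather*}
The brackets between them are the natural maps given by exterior multiplication.

Let ${\mathcal O}$ be the minimal non-zero nilpotent $G$-orbit, and let $G_0$ be the centralizer of $h$ in $G$.
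The fixed points of the centre of $G_0$ on the flag variety ${\mathbb P}({\mathcal O})$ form a union of closed $G_0$-orbits.
Hence the elements of ${\mathcal O}$ which lie in $\g_2$ or $\g_4$ are decomposable tensors.
Also, every non-zero element of $\g_6$ is conjugate to a highest root vector, and so lies in ${\mathcal O}$.

Since $\theta$ is outer and fixes $h$, it exchanges $\mathfrak{sl}(U)$ and $\mathfrak{sl}(U')$.
By Schur's lemma we can identify $U'$ with $U$ in such a way that
$$\theta(u\otimes u'\otimes l)=u'\otimes u\otimes\sigma(l),\qquad\sigma\in\GL(L),\quad\sigma^2=1.$$
Then $\theta$ acts on $\g_4$ as $\det\sigma$ times the exchange of the first two factors, and on $\g_6\cong L$ as $(\det\sigma)\sigma$.

Identify $\bigwedge^2L$ with $k$.
For $l\in L$, let $e(l)\in U\otimes U$ be the result of multiplying the last factor of $e$ by $l$.
We regard $e(l)$ as a $3\times3$ matrix.
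As $G_0\cdot e$ is open in $\g_2$, the binary cubic $\det e(l)$ has three distinct roots in ${\mathbb P}(L)$.
At each root $e(l)$ has rank $2$.
In particular $\sigma\neq1$, since otherwise every $e(l)$ would be skew-symmetric and hence singular.
There remain two cases, and in each we choose an eigenspace $\s$ of $\theta$.

\begin{itemize}
\item[(i)]
If $\sigma=-1$, put $\s=\p$.
Then $\dim\s_6=2$, and $\delta(e)=\dim\p_0-\dim\fk_2=8-6=2$.
\item[(ii)]
If $\sigma$ has eigenvectors $l_+,l_-$ with eigenvalues $1,-1$, put $\s=\fk$.
Then $\dim\s_6=1$.
\end{itemize}
In both cases $0<\dim\s_6\leq\delta(e)$.
In both cases $\s_4$ consists of skew-symmetric tensors, so it does not meet ${\mathcal O}$.

We claim that, for general $y\in\p^e_{>0}$, no element $v\in{\mathcal O}\cap\s_2$ commutes with both $e$ and $y_2$.
Such a $v$ is a decomposable tensor and an eigenvector of $\theta$, so $v=u\otimes u\otimes l$ for some $u$ and $l$.
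The condition $[e,v]=0$ says that
\begin{equation}\label{div}
e(l)\in u\otimes U+U\otimes u,
\end{equation}
and this forces $\det e(l)=0$.

In case (ii), $l$ is a multiple of $l_+$.
Since $e\in\p$, the matrix $e(l_+)$ is symmetric and $e(l_-)$ is skew-symmetric.
So $\det e(l_++tl_-)$ is an even polynomial in $t$.
Its roots are simple, hence $\det e(l_+)\neq0$, and (\ref{div}) has no solution.

In case (i) each $e(l)$ is symmetric, and (\ref{div}) says that $u$ divides $e(l)$ in the symmetric algebra of $U$.
At each of the three roots, $e(l)$ is a product of two linearly independent vectors.
So there are exactly six solutions $v$ up to scalars, and they all lie in $\p^e_2$.
Given one of them, $v=u\otimes u\otimes l$, we can choose another, $v'=u'\otimes u'\otimes l'$, with $l\wedge l'\neq0$ and $u\wedge u'\neq0$.
Then $[v,v']\neq0$.
So none of the six centralizes $\p^e_2$, and a general element of $\p^e_2$ commutes with none of them.
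This proves the claim.

Fix a general $y$ as in the claim, and let $v\in{\mathcal O}\cap\s$ commute with $e$ and $y$.
Let $v_j$ be its non-zero component of lowest weight.
Then $v_j$ commutes with $e$ and $y_2$, and $v_j\in{\mathcal O}\cap\s_j$ because ${\mathbb P}({\mathcal O})$ is closed.
We have $j\neq0$ since $\g^e_0$ is toral, and we have just excluded $j=2$ and $j=4$.
Hence $v\in\s_6$.

Now choose a non-zero $w\in\s_6$, and complete it to an $\mathfrak{sl}(2)$-triple whose semisimple element $h'$ lies in $\fk$.
Let $\lambda$ be the corresponding cocharacter of $K$.
Then $\q$ is the normalizer of the line $kw$, and $\fl=kh'\oplus\mathfrak{sl}(6)$.
As $\theta$ is outer, it induces an outer involution of $\mathfrak{sl}(6)$.
So $(\fl,\fl\cap\fk)$ is pure by Lemma \ref{A}.
The elements $e$ and $y$ commute with $\g_6$, so they lie in $\q$.

A $K$-conjugate of $\q$ is the normalizer of a line $kv$ with $v\in{\mathcal O}\cap\s$.
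If it contains the nilpotent elements $e$ and $y$, then they commute with $v$, and so $v\in\s_6$.
Thus $\dim\FF(e,y)\leq\dim\s_6-1<\delta(e)$.
Lemma \ref{bound} gives $\dim X(e)>\dim\p-\delta(e)$, which contradicts Lemma \ref{cpts}.
\end{proof}

Together these lemmas prove Bulois's conjecture.

\begin{proposition}\label{zero}
In characteristic zero, every semisimple symmetric pair is pure.
\end{proposition}

\begin{proof}
A semisimple pair is a product of pairs of three kinds: those with $\p=0$, those in which $\theta$ exchanges two simple factors, and those in which $\g$ is simple and $\theta\neq1$.
Pairs of the second kind are pure by \cite{prem}.
Among the third kind, the types AIII, CII, DIII, EII--EIX, FI, FII and G are pure by \cite{bul}.
The remaining types are covered by Lemmas \ref{CI}, \ref{BDI}, \ref{A} and \ref{EI}.
(The pair excluded in Lemma \ref{BDI} has $\g=\mathfrak{so}(2)$, which is not semisimple.)
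\end{proof}

\begin{rk}
The $\p$-distinguished orbits are listed in \cite{bul}, so the components can now be counted.
The variety of pairs of commuting nilpotent symmetric $n\times n$ matrices is irreducible if $n$ is odd, and has two components if $n$ is even.
In type AII the variety $\CC$ is irreducible, and in type EI it has four components.
For $(\mathfrak{sp}(2n),\mathfrak{gl}(n))$, the number of components is the coefficient of $t^n$ in $\prod_{i\geq1}(1+t^i)/(1-t^i)$.
\end{rk}

\section{Positive characteristic}

Suppose now that $G$ is semisimple and that the characteristic of $k$ is odd and very good.
We show that every point of $\CC$ lifts to characteristic zero.
A transfer of this kind, for commuting varieties of Lie algebras, appears in \cite{rg}.

Passing to the simply connected cover of $G$ does not change $\g$, so we assume that $G$ is simply connected.
We need the following facts from \cite{jan} and \cite{levy2}.
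The centre of $\g$ is zero, and $\g$ has a non-degenerate symmetric bilinear form invariant under $G$ and $\theta$.
There are finitely many $K$-orbits in $\NN$, and their orbit maps are separable.
Each $e\in\NN$ has an associated cocharacter $\lambda$ with values in $K$.
For the grading defined by $\lambda$ we have $e\in\p_2$ and $\g^e\subseteq\g_{\geq0}$, and the common centralizer $C$ of $e$ and $\lambda$ in $G$ is reductive with Lie algebra $\g^e_0$.
In particular, formula (\ref{dim}) and the description of the components of dimension $\dim\p$ remain valid.

\begin{lemma}\label{grading}
Let $(e,y)\in\CC$.
There are an integer $m>0$ and a cocharacter $\nu$ of $K$, with weight spaces $\g(i)=\fk(i)\oplus\p(i)$, such that
$$e\in\p(m),\qquad y\in\bigoplus_{i>0}\p(i),\qquad[e,\p(i)]=\fk(i+m)\ \mbox{ for all }i>0.$$
\end{lemma}

\begin{proof}
Take $\lambda$ and $C$ as above.
The element $y_0\in\Lie(C)$ is nilpotent, so it is unstable for $C^\circ$.
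Suppose that $y_0\neq0$, and let $P\subseteq C^\circ$ be its optimal parabolic subgroup in the sense of Kempf \cite{kem}, for a $\theta$-invariant norm on cocharacters.
Since $\theta(y_0)=-y_0$, the group $P$ is $\theta$-stable.
It therefore has a $\theta$-stable maximal torus \cite[Thm.~7.5]{ste}.
This torus has a unique indivisible cocharacter $\mu$ which is optimal for $y_0$.
So $\mu$ takes values in $C\cap K$, and $y_0$ is a sum of vectors of positive weight for $\mu$.
If $y_0=0$, take $\mu$ to be trivial.

Choose an integer $N$ greater than the absolute values of all weights of $\mu$ on $\g$.
Put $\nu=N\lambda+\mu$ and $m=2N$.
The first two conditions hold, and all weights of $\nu$ on $\g^e$ exceed $-N$.
The annihilator of $[e,\p(i)]$ in $\fk(i+m)^*\cong\fk(-i-m)$ is $\g^e\cap\fk(-i-m)$, and this is zero for $i>0$.
\end{proof}

\begin{proposition}\label{positive}
In odd, very good characteristic, every component of $\CC$ has dimension $\dim\p$.
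\end{proposition}

\begin{proof}
Let $(e,y)\in\CC$, and choose $\nu$ and $m$ as in Lemma \ref{grading}.
Let $W$ be the ring of Witt vectors of $k$, let $F$ be its field of fractions, and let $G_W$ be the split semisimple group over $W$ with special fibre $G$.
Together, $\theta$ and $\nu$ define a homomorphism from the diagonalizable group $\mu_2\times{\mathbb G}_m$ to $\Aut(G)$.
Homomorphisms from a group of multiplicative type to a smooth affine group scheme form a smooth scheme \cite[Exp.~XI, Cor.~4.2]{sga}.
By Hensel's lemma, our homomorphism therefore lifts to $\Aut(G_W)$.
We obtain a graded decomposition $\Lie(G_W)=\fk_W\oplus\p_W$ into free $W$-modules, which reduces to the given one.

Lift $e$ to $\tilde e\in\p_W(m)$.
By Lemma \ref{grading} and Nakayama's lemma, the map
$$\ad\tilde e:\bigoplus_{i>0}\p_W(i)\longrightarrow\bigoplus_{i>m}\fk_W(i)$$
is surjective.
Hence $y$ lifts to an element $\tilde y$ of its kernel.
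Both $\tilde e$ and $\tilde y$ have only positive weights, so $(\tilde e,\tilde y)$ is a point of the nilpotent commuting variety over $F$.
By Proposition \ref{zero}, it lies in an irreducible component $Z$ of dimension $\dim\p$.

The closure of $Z$ in the affine space $\p_W\times\p_W$ is integral and flat over $W$.
Its special fibre contains $(e,y)$ and is equidimensional of dimension $\dim\p$.
The points of this fibre are commuting pairs of $\ad$-nilpotent elements.
Since the centre of $\g$ is zero, they lie in $\CC$.
Thus every point of $\CC$ lies in a component of dimension at least $\dim\p$, and (\ref{dim}) gives equality.
\end{proof}

Propositions \ref{zero} and \ref{positive}, together with (\ref{dim}), prove the Theorem.

\end{document}
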